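\documentclass{amsproc}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[A local Vol'berg--Konyagin theorem]{A local Vol'berg--Konyagin theorem and measures with specified support and Assouad spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every proper metric space carries a measure for which each ratio $\mu(B(x,R))/\mu(B(x,r))$ is at most $C_\varepsilon(R/r)^{\varepsilon}$ times the number of balls of radius $r/2$ needed to cover $B(x,3R)$. The constant depends only on $\varepsilon$. From the same construction, every compact doubling space supports a measure with exactly the same Assouad spectrum and quasi-Assouad dimension as the space. If the space is infinite and $R^{\Phi(R)}\to0$, the upper $\Phi$-dimensions of its measures fill the interval $[\overline{\dim}_\Phi X,\infty]$. We also show that every complete $N$-doubling space carries a measure with doubling constant $O(N^2)$, and that this order is sharp.
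\end{abstract}

\maketitle

\section{Introduction}

The Assouad dimension of a metric space $X$ records how many balls of radius $r$ may be needed to cover a ball of radius $R$. The Assouad dimension of a measure $\mu$ records, in the same way, how large $\mu(B(x,R))/\mu(B(x,r))$ may be. Restricting the pairs of scales gives finer notions: the Assouad spectrum of Fraser and Yu \cite{FY1}, the quasi-Assouad dimension of L\"u and Xi \cite{LX} and the upper $\Phi$-dimensions of Garc\'{\i}a, Hare and Mendivil \cite{GHM}. Their versions for measures were studied in \cite{FFK,HH,HHT,HT}. In each case the dimension of a measure is at least that of its support.

The theorem of Vol'berg and Konyagin \cite{VK} says that a compact doubling space supports measures with $\dim_A\mu<\dim_AX+\varepsilon$. Luukkainen and Saksman \cite{LS} replaced compactness by completeness, and other constructions were given in \cite{Wu} and \cite{KRS}. The value $\dim_AX$ itself may be missed \cite{VK,KL}. If it is positive, every larger value occurs. This was proved by Hare, Mendivil and Zuberman \cite{HMZ} for compact subsets of $\mathbb{R}$ and by Suomala \cite{Su} for complete spaces.

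These theorems fit the measure to one number, the worst exponent seen anywhere in the space. They do not give a measure that follows the space at the places and scales where it is thinner, and this is what the finer dimensions require. Falconer, Fraser and K\"aenm\"aki \cite{FFK} showed that the upper box dimension of a compact space is always attained by a measure. They also found sets whose Assouad spectrum is not attained by any doubling measure. To our knowledge, it was not known whether the Assouad spectrum or the quasi-Assouad dimension of a set can even be approximated by those of measures with that support.

In this paper we fit one measure to the space at all points and all pairs of scales. Our main result, Theorem \ref{main}, is that if the closed balls of $X$ are compact and $0<\varepsilon\le1$, then there is a measure with support $X$ such that
\begin{equation}\label{local}
\frac{\mu(B(x,R))}{\mu(B(x,r))}\le C_\varepsilon\left(\frac Rr\right)^{\varepsilon}N_{r/2}(B(x,3R))\quad\text{for all }x\in X,\ 0<r\le R.
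\end{equation}
Here $N_r$ denotes the covering number. No doubling hypothesis is made and $C_\varepsilon$ does not depend on $X$. The Vol'berg--Konyagin theorem follows by bounding the covering number by a power of $R/r$. The factor $(R/r)^\varepsilon$ cannot be replaced by a function of $R/r$ that grows more slowly than every power, but at small scales it can be replaced by $|\log r|^4$. The construction also shows that a complete space in which every ball is covered by $N$ balls of half the radius carries a measure with doubling constant at most $CN^2$. We prove that this is best possible up to the value of $C$ (Theorem \ref{square}). The earlier constructions give $N^{O(1)}$; see \cite{HM}, and see \cite{ST} for the study of least doubling constants.

We then determine the possible dimensions of measures with a given compact doubling support $X$. For every $c\ge1$ there is a single measure with $\dim_A^\theta\mu=c\dim_A^\theta X$ for all $\theta$ and $\dim_{qA}\mu=c\dim_{qA}X$ (Corollary \ref{spectrum}). If $X$ is infinite and $R^{\Phi(R)}\to0$, then the upper $\Phi$-dimensions of these measures are precisely the numbers in $[\overline{\dim}_\Phi X,\infty]$ (Theorem \ref{range}). Thus the two exceptional phenomena known for the Assouad dimension, the missing endpoint of \cite{VK} and the sets of \cite{HMZ} that allow only the values $0$ and $\infty$, both disappear once the two scales are forced apart. We end by observing that there is no such theorem for the lower spectrum.

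Our proof does not distribute mass through a system of nested cubes. The measure is instead a limit of occupation measures of a Markov chain that jumps to random points of optimal coverings. Mixing uniform measures on nets of different scales goes back to the box dimension result in \cite{FFK}. On a tree, the repeated choice of a new target scale resembles the fixed-share method of online prediction \cite{HW}. For graphs, Perron--Frobenius eigenvectors were used to control doubling at a single scale in \cite{DST}.

\section{Definitions}

Throughout, $(X,d)$ is a non-empty metric space which is \textbf{proper}, meaning that the closed balls $B(x,r)$ are compact. For a bounded set $E\subseteq X$, let $N_r(E)$ be the least number of closed balls of radius $r$, with centres in $X$, that cover $E$. The space is \textbf{$N$-doubling} if $N_r(B(x,2r))\le N$ for all $x$ and $r$, and \textbf{doubling} if this holds for some $N$. Complete doubling spaces are proper.

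By a \textbf{measure on $X$} we always mean a Borel measure that is positive and finite on every ball, so its support is $X$. Put
\[
V_X(R,r)=\sup_{x\in X}N_r(B(x,R))\quad\text{and}\quad V_\mu(R,r)=\sup_{x\in X}\frac{\mu(B(x,R))}{\mu(B(x,r))}.
\]
The \textbf{doubling constant} of $\mu$ is $\sup_rV_\mu(2r,r)$, and $\mu$ is doubling if this is finite.

It is convenient to define all the upper Assouad-like dimensions at once.

\begin{definition}
A \textbf{scale set} is a non-empty set $\cS$ of pairs $(R,r)$ with $0<r\le R\le1/2$. If $X$ is compact, we put
\[
\dim_\cS X=\inf\left\{\alpha\ge0:(\exists C)(\forall(R,r)\in\cS)\ V_X(R,r)\le C(R/r)^\alpha\right\},
\]
and we define $\dim_\cS\mu$ in the same way using $V_\mu$. We call $\cS$ \textbf{separated} if, for each $L$, the pairs in $\cS$ with $R/r\le L$ have $r$ bounded away from $0$.
\end{definition}

The set of all pairs gives the \textbf{Assouad dimension}, $\dim_A$. For $0<\theta<1$, the pairs with $r=R^{1/\theta}$ give the \textbf{Assouad spectrum}, $\dim_A^\theta$. A \textbf{dimension function} is a function $\Phi\ge0$ for which $R^{1+\Phi(R)}$ decreases to $0$ with $R$, and the pairs with $r\le R^{1+\Phi(R)}$ give the \textbf{upper $\Phi$-dimension}, $\overline{\dim}_\Phi$. When $\Phi(R)\to\infty$ this is the upper box (or Minkowski) dimension. The \textbf{quasi-Assouad dimension}, $\dim_{qA}$, is the supremum of $\overline{\dim}_\Phi$ over the positive constant functions $\Phi$. The usual definitions only involve sufficiently small $R$, which makes no difference on a compact space. See \cite{Fr,GHM,HH} for background.

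The scale set of the spectrum is separated. So is the scale set of $\overline{\dim}_\Phi$ whenever $R^{\Phi(R)}\to0$ as $R\to0$. If instead $R^{\Phi(R)}$ is bounded away from $0$, then $\overline{\dim}_\Phi=\dim_A$; see \cite{GHM,HH}.

The next lemma is the usual volume argument. It is the easy converse to (\ref{local}).

\begin{lemma}\label{volume}
Let $\mu$ be a measure on $X$, let $x\in X$ and let $0<r\le R$. There is a point $y\in B(x,R)$ with
\[
\frac{\mu(B(y,3R))}{\mu(B(y,r))}\ge N_{2r}(B(x,R)).
\]
If $X$ is $N$-doubling, then $V_X(R,r)\le N^3V_\mu(R,r)$. In particular, if $X$ is compact and doubling, then $\dim_\cS X\le\dim_\cS\mu$ for every scale set $\cS$.
\end{lemma}

\begin{proof}
Take a maximal set of points $y_i\in B(x,R)$ with mutual distances greater than $2r$. There are at least $N_{2r}(B(x,R))$ of them. The balls $B(y_i,r)$ are disjoint and are all contained in each $B(y_j,3R)$. Let $y$ be the centre of one having least measure.

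Now suppose $X$ is $N$-doubling. If $r\le R/3$, the first part gives
\[
V_X(R,r)\le N^3V_X(R/3,2r)\le N^3V_\mu(R,r).
\]
If $r>R/3$, then $V_X(R,r)\le N^2$.
\end{proof}

\section{Local Vol'berg--Konyagin Theorem}

We first describe the construction from which all our measures are obtained. In this section $s=2^{-1/4}$ and $C$ denotes an absolute constant, whose value may change from line to line. For integers $j<l$ put
\[
M_{j,l}(x)=\max\left\{N_{s^l}(B(z,s^j)):z\in B(x,s^j)\right\}\le N_{s^l}(B(x,2s^j))<\infty.
\]

\textbf{Jump Construction:} For each $z\in X$ and integers $j<l$, fix a covering of $B(z,s^j)$ by the least possible number of balls of radius $s^l$. A \textbf{jump of type $(j,l)$} moves $z$ to one of the centres of these balls, chosen uniformly at random. We write $P_{j,l}f(z)$ for the average of a function $f$ over these centres. Only two properties of the jumps are needed.

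(i) A jump of type $(j,l)$ has length at most $2s^j$. This is because every ball of a minimal covering meets $B(z,s^j)$.

(ii) If $z\in B(x,s^j)$, then a jump of type $(j,l)$ from $z$ lands in $B(x,s^l)$ with probability at least $1/M_{j,l}(x)$. This is because one of the covering balls contains $x$.

The frequencies of the jumps depend on a non-increasing sequence $(\varepsilon_j)_{j\in\mathbb{Z}}$ in $(0,1/2]$, which we call the \textbf{slack sequence}. Define the \textbf{rates} by
\[
\lambda_0=1,\qquad\lambda_j=s^{-\varepsilon_j}\lambda_{j-1},\qquad\lambda_{j,l}=\frac{\lambda_j}{2(l-j)^2},
\]
so that $\sum_{l>j}\lambda_{j,l}\le\lambda_j$. If $j\le n$, then $\lambda_j\le s^{\varepsilon_n(n-j)}\lambda_n$, while if $j>n$, then $\lambda_j\le s^{-(j-n)/2}\lambda_n$. Summing two geometric series gives
\begin{equation}\label{Lambda}
\Lambda_n:=\sum_{j\in\mathbb{Z}}\lambda_j\min(1,s^{j-n})\le\frac{C\lambda_n}{\varepsilon_n}.
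\end{equation}

Fix a point $o\in X$. Given $k\ge1$, let $q$ be the sum of the rates $\lambda_{j,l}$ with $-k\le j<l\le k$. Consider the Markov chain that starts at $o$ and, at each step, makes a jump of one of these types, choosing the type $(j,l)$ with probability $\lambda_{j,l}/q$. Let $\pi_i$ be its distribution after $i$ steps, and define the \textbf{occupation measure}
\[
\nu_k=\sum_{i=0}^\infty t^i\pi_i,\qquad\text{where }t=\frac{q}{q+\lambda_{-k}}<1.
\]
Each $\pi_i$ has finite support. Thus $\nu_k$ is finite and purely atomic, and no question of measurability arises.

\begin{notation}
For integers $m<n$ we write
\[
K_{m,n}=(n-m)^2\,\varepsilon_n^{-1}\,s^{-(\varepsilon_{m+1}+\cdots+\varepsilon_n)}.
\]
\end{notation}

The following estimate is the heart of the paper. The rate at which the chain enters a small ball is large if the surrounding ball is heavy, while the rate at which it leaves is controlled by the mass of the small ball alone.

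\begin{lemma}\label{balance}
For all $x\in X$ and $-k\le m<n\le k$,
\[
\nu_k(B(x,s^m))\le CK_{m,n}M_{m,n}(x)\,\nu_k(B(x,s^{n-1})).
\]
\end{lemma}

\begin{proof}
Sums over $(j,l)$ are taken over $-k\le j<l\le k$. The transition operator of the chain is $P=q^{-1}\sum\lambda_{j,l}P_{j,l}$. For any bounded function $f\ge0$,
\[
\int f\,d\nu_k=\sum_{i\ge0}t^iP^if(o)=f(o)+t\int Pf\,d\nu_k\ge t\int Pf\,d\nu_k.
\]
Multiplying by $q+\lambda_{-k}$ and rearranging, we obtain
\begin{equation}\label{excess}
\sum_{(j,l)}\lambda_{j,l}\int(P_{j,l}f-f)\,d\nu_k\le\lambda_{-k}\int f\,d\nu_k.
\end{equation}

Put $B=B(x,s^{n-1})$. Let $f(z)$ be $1$ if $d(x,z)\le s^n$, be $0$ if $d(x,z)\ge s^{n-1}$, and be an affine function of $d(x,z)$ in between. Then $0\le f\le1_B$, and $f$ has Lipschitz constant at most $(s^{n-1}-s^n)^{-1}\le6s^{-n}$.

A jump from a point outside $B$ cannot decrease $f$. By property (i), a jump of type $(j,l)$ from a point of $B$ decreases $f$ by at most $\min(1,12s^{j-n})$. Hence, for every type,
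\[
P_{j,l}f-f\ge-12\min(1,s^{j-n})1_B.
\]
For the type $(m,n)$, property (ii) gives the better bound
\[
P_{m,n}f-f\ge\frac{1_{B(x,s^m)}}{M_{m,n}(x)}-1_B\ge\frac{1_{B(x,s^m)}}{M_{m,n}(x)}-12\min(1,s^{m-n})1_B.
\]
Substitute these into (\ref{excess}). As $\lambda_{-k}\le\Lambda_n$, the result is
\[
\frac{\lambda_{m,n}}{M_{m,n}(x)}\,\nu_k(B(x,s^m))\le(12\Lambda_n+\lambda_{-k})\,\nu_k(B)\le13\Lambda_n\nu_k(B).
\]
Finally, (\ref{Lambda}) shows that $\Lambda_n/\lambda_{m,n}\le CK_{m,n}$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $X$ be any proper metric space.

(i) For every $0<\varepsilon\le1$ there is a measure $\mu$ on $X$ such that, for all $x\in X$ and $0<r\le R<\infty$,
\[
\frac{\mu(B(x,R))}{\mu(B(x,r))}\le C_\varepsilon\left(\frac Rr\right)^\varepsilon N_{r/2}(B(x,3R)).
\]
The constant $C_\varepsilon$ depends only on $\varepsilon$.

(ii) There is a measure $\mu$ on $X$ such that, for all $x\in X$ and $0<r\le R\le1/2$,
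\[
\frac{\mu(B(x,R))}{\mu(B(x,r))}\le C|\log r|^4N_{r/2}(B(x,3R)).
\]
\end{theorem}

The plan is to let $k\to\infty$ and then choose the slack sequence. Given $0<r\le R$, define the \textbf{indices} $m,n$ of the pair $(R,r)$ by
\[
s^{m+1}\le R<s^m\quad\text{and}\quad s^{n-1}\le r<s^{n-2}.
\]
Then $m<n$, $2s^m\le3R$ and $s^n\ge r/2$. Moreover,
\begin{equation}\label{indices}
R/r\le s^{m-n}\le2R/r\quad\text{and}\quad M_{m,n}(x)\le N_{r/2}(B(x,3R)).
\end{equation}

\begin{lemma}\label{limit}
For every slack sequence there is a measure $\mu$ on $X$ such that
\[
\mu(B(x,R))\le CK_{m,n}M_{m,n}(x)\,\mu(B(x,r))
\]
for all $x\in X$ and $0<r\le R$, where $m,n$ are the indices of $(R,r)$.
\end{lemma}

\begin{proof}
Since $\nu_k(\{o\})\ge1$, we may put $\mu_k=\nu_k/\nu_k(B(o,1))$. Lemma \ref{balance}, with $x=o$ and $n=1$, shows that $\limsup_k\mu_k(B(o,s^m))<\infty$ for each $m\le0$. As $X$ is proper, a subsequence of $(\mu_k)$ converges vaguely to a locally finite Borel measure $\mu$. Along this subsequence, $\mu(U)\le\liminf\mu_k(U)$ for open sets $U$ and $\mu(F)\ge\limsup\mu_k(F)$ for compact sets $F$. In particular, $\mu(B(o,1))\ge1$.

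The ball $B(x,R)$ lies in the open ball of radius $s^m$ about $x$, and $B(x,s^{n-1})\subseteq B(x,r)$. Therefore Lemma \ref{balance} gives
\begin{align*}
\mu(B(x,R))&\le\liminf\mu_k(B(x,s^m))\\
&\le CK_{m,n}M_{m,n}(x)\limsup\mu_k(B(x,r))\le CK_{m,n}M_{m,n}(x)\,\mu(B(x,r)).
\end{align*}
Taking $R$ so large that $B(x,R)\supseteq B(o,1)$, we see that every ball has positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{limit} and (\ref{indices}). For (i), take $\varepsilon_j=\varepsilon/2$ for all $j$. Then
\[
K_{m,n}=2\varepsilon^{-1}(n-m)^2s^{-\varepsilon(n-m)/2}\le C_\varepsilon s^{-\varepsilon(n-m)}\le2C_\varepsilon(R/r)^\varepsilon.
\]
For (ii), take $\varepsilon_j=1/(2+\max(j,0))$. As $R\le1/2$, we have $m\ge0$ and $n\le C|\log r|$. Thus $\varepsilon_{m+1}+\cdots+\varepsilon_n\le\log(n+2)$ and
\[
K_{m,n}\le n^2(n+2)^2\le C|\log r|^4.\qedhere
\]
\end{proof}

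On a doubling space the same radii can be used on both sides.

\begin{corollary}\label{doubling}
If $X$ is complete and $N$-doubling and $0<\varepsilon\le1$, then there is a doubling measure $\mu$ on $X$ such that
\[
\frac{\mu(B(x,R))}{\mu(B(x,r))}\le C_{N,\varepsilon}\left(\frac Rr\right)^\varepsilon N_r(B(x,R))\quad\text{for all }x\in X,\ 0<r\le R.
\]
If $X$ is also compact, then $\dim_\cS X\le\dim_\cS\mu\le\dim_\cS X+\varepsilon$ for all scale sets $\cS$ simultaneously.
\end{corollary}

\begin{proof}
The measure of Theorem \ref{main}(i) has doubling constant at most $2C_\varepsilon N^4$, which settles the case $r\ge R/4$. If $r<R/4$, compare $\mu(B(x,R))$ with $\mu(B(x,R/4))$, apply the theorem to the pair $(R/4,r)$, and note that $N_{r/2}(B(x,3R/4))\le N\cdot N_r(B(x,R))$. The last statement follows from this and Lemma \ref{volume}.
\end{proof}

\begin{remark}
The factor $C_\varepsilon(R/r)^\varepsilon$ in Theorem \ref{main}(i) cannot be replaced by $\psi(R/r)$ for any function with $\psi(u)=O(u^\delta)$ for all $\delta>0$, even if $\psi$ may depend on $X$. Otherwise every compact doubling space would carry a measure with $\dim_A\mu=\dim_AX$. This is false by \cite[Theorem 4]{VK}; see also \cite[Theorem 5.1]{KL}.
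\end{remark}

Because the constants in the construction are absolute, it also determines the order of the doubling constant in the Vol'berg--Konyagin theorem.

\begin{theorem}\label{square}
Every complete $N$-doubling space carries a measure with doubling constant at most $CN^2$. For every $N$ there is a finite $N$-doubling space on which every measure has doubling constant at least $N^2/800$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{limit} with $\varepsilon_j=1/2$ for all $j$. If $R=2r$, then $s^{m-n}\le4$ by (\ref{indices}). Hence $K_{m,n}\le C$ and $M_{m,n}(x)\le N^2$, which proves the first statement.

The second statement is trivial for $N<10$. It therefore suffices to find, for each $k\ge1$, a finite $10k$-doubling space on which every measure has doubling constant greater than $k^2/2$, and to take $k=\lfloor N/10\rfloor\ge N/20$.

Let $u$ be a large integer, let $L=2^uk$ and choose $1\le t_1<t_2<\cdots<t_{L+1}<2$. The space $X$ is the disjoint union of groups $G_1,\dots,G_L$ with $k$ points each. For distinct points $x\in G_i$ and $y\in G_j$ put
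\[
d(x,y)=\begin{cases}t_{i+1}&\text{if }i=j,\\ \max\left(2t_{\max(i,j)},\ 2|i-j|/k\right)&\text{if }i\ne j.\end{cases}
\]
This is the maximum of an ultrametric and the pseudometric $2|i-j|/k$, so it is a metric.

To see that $X$ is $10k$-doubling, consider $B(x,2r)$ with $x\in G_p$.

Case (i). $r<1$. The ball lies in $G_p$, so it has at most $k$ points.

Case (ii). $1\le r<4$. If the ball meets $G_i$ and $i\ne p$, then $|i-p|<4k$ and $t_i\le r$. So it meets fewer than $8k$ groups. Any group with $t_{i+1}\le r$ is covered by one ball of radius $r$. This leaves at most two groups, namely $G_p$ and the one with $t_i\le r<t_{i+1}$. Hence $10k$ balls suffice.

Case (iii). $r\ge4$. The ball only meets groups with $|i-p|\le kr$, and two points whose group indices differ by at most $kr/2$ are within distance $r$. Hence four balls suffice.

Now suppose $\mu$ has doubling constant at most $k^2/2$, and put $g_i=\mu(G_i)$. Let $i>k$ and let $y$ be a point of least mass in $G_i$. Then $B(y,t_i)=\{y\}$, while $B(y,2t_i)$ contains $G_{i-k},\dots,G_{i-1}$. Thus
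\[
g_{i-k}+\cdots+g_{i-1}\le\frac{k^2}{2}\cdot\frac{g_i}{k},\quad\text{so}\quad g_i\ge2\min(g_{i-k},\dots,g_{i-1}).
\]
If $b=\min(g_1,\dots,g_k)$, induction gives $g_i\ge2^{\lceil i/k\rceil-1}b$ for all $i$. In particular, $\mu(X)\ge2^{2^u-1}b$. On the other hand, $X$ has diameter at most $2^{u+1}$, and each ball of radius $1$ is a single point. Doubling $u+1$ times from a point of mass at most $b$ gives $\mu(X)\le(k^2/2)^{u+1}b$. This is a contradiction once $u$ is large enough in terms of $k$.
\end{proof}

\section{Upper Assouad-like Dimensions}

In this section $X$ is compact and $N$-doubling. We will use repeatedly that $N_{r/2}(B(x,3R))\le N^3V_X(R,r)$, and that $\inf_x\mu(B(x,\rho))>0$ for every measure $\mu$ on $X$ and every $\rho>0$, by compactness.

Our first goal is to find all values of a given dimension.

\begin{theorem}\label{range}
Let $X$ be an infinite, compact, doubling space. Let $\cS$ be a separated scale set in which every sufficiently small $R$ occurs as a first coordinate. Then
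\[
\{\dim_\cS\mu:\mu\text{ is a measure on }X\}=[\dim_\cS X,\infty].
\]
In particular, this holds for $\dim_A^\theta$ for each $\theta\in(0,1)$, and for $\overline{\dim}_\Phi$ whenever $R^{\Phi(R)}\to0$ as $R\to0$.
\end{theorem}

The main point is the left endpoint, which we reach by letting the slack tend to zero slowly. The larger values are then obtained by removing mass from a sequence of small balls.

\begin{lemma}\label{minimal}
Given countably many separated scale sets $\cS_1,\cS_2,\dots$, there is a measure $\mu$ on $X$ with $\dim_{\cS_i}\mu=\dim_{\cS_i}X$ for all $i$.
\end{lemma}

\begin{proof}
By separation and (\ref{indices}), there are integers $0<n_1<n_2<\cdots$ such that any pair in $\cS_1\cup\cdots\cup\cS_l$ whose indices satisfy $n\ge n_l$ has $n-m\ge l+2$. Put $\varepsilon_n=1/2$ for $n<n_1$ and $\varepsilon_n=1/(l+2)$ for $n_l\le n<n_{l+1}$. Let $\mu$ be the measure given by Lemma \ref{limit}.

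Consider a pair in $\cS_i$. If $n\ge n_i$, then $\varepsilon_n^{-1}\le n-m$, and otherwise $\varepsilon_n^{-1}\le i+2$. Since $m\ge0$ and the slack sequence is non-increasing,
\[
K_{m,n}\le(i+2)(n-m)^3s^{-(\varepsilon_1+\cdots+\varepsilon_{n-m})}.
\]
As $\varepsilon_j\to0$, the right side is at most $C_{i,\delta}(R/r)^\delta$ for every $\delta>0$. Hence $\dim_{\cS_i}\mu\le\dim_{\cS_i}X$. Lemma \ref{volume} gives the opposite inequality.
\end{proof}

Now let $X$ and $\cS$ be as in Theorem \ref{range}, and fix $D$ with $\dim_\cS X<D\le\infty$. Put $\Psi(R,r)=(R/r)^D$ if $D<\infty$, and $\Psi(R,r)=e^{R/r}$ if $D=\infty$. For a measure $\nu$ on $X$, let
\[
\Theta(\nu)=\sup_{(R,r)\in\cS}\frac{V_\nu(R,r)}{\Psi(R,r)}.
\]

\begin{lemma}\label{thin}
Suppose $\Theta(\nu)<T<\infty$, $\rho>0$ and $0<\eta<1$. There is a measure $\nu'\le\nu$ on $X$ such that $\Theta(\nu')=T$ and $\nu'(B)\ge(1-\eta)\nu(B)$ for every ball $B$ of radius at least $\rho$.
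\end{lemma}

\begin{proof}
Let $p$ be a non-isolated point of $X$. Choose $x\ne p$ so close to $p$ that, with $R=2d(x,p)$,
\[
\nu(B(p,R)\setminus\{p\})\le\eta\inf_y\nu(B(y,\rho))
\]
and $\cS$ contains a pair $(R,r)$ with $r<R/2$. The last requirement can be met because $\cS$ is separated. The ball $F=B(x,r)$ lies in $B(p,R)\setminus\{p\}$, and $B(x,R)\setminus F$ contains a neighbourhood of $p$.

For $0<\tau\le1$, let $\nu_\tau$ equal $\tau\nu$ on $F$ and $\nu$ off $F$. Each $\nu_\tau$ satisfies the required lower bound on balls of radius at least $\rho$. If $\tau'\le\tau$, then $(\tau'/\tau)\nu_\tau\le\nu_{\tau'}\le\nu_\tau$, so $\Theta(\nu_\tau)$ is a finite, continuous function of $\tau$. It is less than $T$ at $\tau=1$. It tends to infinity as $\tau\to0$, since
\[
V_{\nu_\tau}(R,r)\ge\frac{\nu(B(x,R)\setminus F)}{\tau\nu(F)}.
\]
Hence it takes the value $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
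By Lemma \ref{volume}, no value below $\dim_\cS X$ occurs. By Lemma \ref{minimal}, there is a measure $\mu_0$ with $\dim_\cS\mu_0=\dim_\cS X<\infty$. It remains to obtain the value $D$ fixed above.

We have $0<T_0:=\Theta(\mu_0)<\infty$. Put $T_k=(2-2^{-k})T_0$ and $r_0=1$. Suppose that $\mu_{k-1}$ and $r_{k-1}$ have been chosen, with $\Theta(\mu_{k-1})=T_{k-1}$. Take $0<\eta_k\le2^{-k-1}$ so small that $T_{k-1}/(1-\eta_k)<T_k$. Apply Lemma \ref{thin} to $\mu_{k-1}$, with $T=T_k$, $\rho=r_{k-1}/2$ and $\eta=\eta_k$, and call the resulting measure $\mu_k$. On the pairs in $\cS$ with $r\ge r_{k-1}/2$ we have $V_{\mu_k}/\Psi\le T_{k-1}/(1-\eta_k)<T_k$. So the supremum defining $\Theta(\mu_k)$ is approached on the remaining pairs, and there is a pair $(R_k,r_k)\in\cS$ with
\[
r_k<r_{k-1}/2\quad\text{and}\quad V_{\mu_k}(R_k,r_k)\ge T_0\Psi(R_k,r_k).
\]
This completes the inductive step.

Let $\mu$ be the decreasing limit of the measures $\mu_k$. Since $\prod_j(1-\eta_j)\ge1/2$, every ball $B$ of radius at least $r_k$ satisfies $\mu_k(B)/2\le\mu(B)\le\mu_k(B)$. Thus $\mu$ has support $X$, $\Theta(\mu)\le4T_0$ and
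\[
V_\mu(R_k,r_k)\ge\tfrac12T_0\Psi(R_k,r_k).
\]
As $r_k\to0$ and $\cS$ is separated, $R_k/r_k\to\infty$. It follows that $\dim_\cS\mu=D$.
\end{proof}

\begin{remark}
Separation cannot be omitted. For the Assouad dimension, the left endpoint may be missing \cite{VK}, and there is an infinite compact subset of $\mathbb{R}$ on which only the values $0$ and $\infty$ occur \cite{HMZ}. Nor can the measure in Lemma \ref{minimal} be taken to be doubling in general, as \cite[Proposition 4.4]{FFK} shows for the spectrum.
\end{remark}

Next we prescribe the behaviour of a measure at all pairs of scales together. The idea of weighting by a power of a maximal function comes from Coifman and Rochberg \cite{CR}.

\begin{theorem}\label{power}
Let $X$ be compact and doubling, and let $c\ge1$. There are a measure $\mu$ on $X$ and a constant $A$ such that, for all $0<r\le R\le1/2$,
\[
L(r)^{-A}\,V_X(R,r)^c\le V_\mu(R,r)\le L(r)^A\,V_X(R,r)^c,
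\]
where $L(r)=1+\log_2(1/r)$.
\end{theorem}

\begin{proof}
Let $\mu_0$ be the measure of Theorem \ref{main}(ii), normalized to have total mass $1$. Write $B_k(x)=B(x,2^{-k})$ for $k\ge1$ and $B_k(x)=X$ for $k\le0$. Given $n\ge1$, the notation $F\lesssim G$ will mean that $F\le(n+1)^AG$ for a constant $A$ depending only on $X$, $\mu_0$ and $c$. We write $F\approx G$ if also $G\lesssim F$. Since $n+1\ge2$, constant factors can be absorbed.

Theorem \ref{main}(ii) and Lemma \ref{volume} give
\begin{equation}\label{mu0}
V_{\mu_0}(2^{-m},2^{-n})\approx V_X(2^{-m},2^{-n})\quad\text{for }1\le m\le n.
\end{equation}
They also give, using compactness when $k=1$,
\begin{equation}\label{quasi}
\mu_0(B_{k-1}(x))\lesssim\mu_0(B_k(x))\quad\text{for }k\le n.
\end{equation}

Put $Q_{m,n}(x)=\mu_0(B_m(x))/\mu_0(B_n(x))$, and choose $x_{m,n}$ with $Q_{m,n}(x_{m,n})\ge V_{\mu_0}(2^{-m},2^{-n})/2$. Let $\sigma$ be the probability measure proportional to $\sum_{1\le m\le n}n^{-3}\delta_{x_{m,n}}$. Define
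\[
a_k(x)=\frac{\sigma(B_k(x))}{\mu_0(B_k(x))},\qquad W_n=\max_{k\le n}a_k,\qquad W=\sum_{k=0}^\infty\frac{a_k}{(k+1)^2}.
\]
These are Borel functions. Note that $a_k=1$ for $k\le0$, so $W\ge1$. The required measure is $d\mu=W^{1-c}\,d\mu_0$. We first show that
\begin{equation}\label{mass}
\mu(B_n(x))\approx W_n(x)^{1-c}\mu_0(B_n(x)).
\end{equation}

Let $y\in B_n(x)$ and $k\le n$. Then $B_k(y)\subseteq B_{k-1}(x)$ and $B_k(x)\subseteq B_{k-1}(y)$. By (\ref{quasi}), $\mu_0(B_{k-1}(x))\lesssim\mu_0(B_k(y))$, and hence $a_k(y)\lesssim a_{k-1}(x)$. By symmetry, $W_n(y)\approx W_n(x)$. Therefore $W\gtrsim W_n(x)$ on $B_n(x)$, which is the upper bound in (\ref{mass}). It also follows that the terms of $W$ with $k\le n$ have sum $\lesssim W_n(x)$ on $B_n(x)$.

Now let $k>n$. Any ball $B_k(z)$ is covered by $N$ balls $B'$ of radius $2^{-k-1}$, and $B'\subseteq B_k(y)$ whenever $y\in B'$. Thus $\int_{B_k(z)}\mu_0(B_k(y))^{-1}\,d\mu_0(y)\le N$. Also, $B_k(z)$ misses $B_n(x)$ unless $z\in B_{n-1}(x)$. Fubini's theorem and (\ref{quasi}) then yield
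\[
\int_{B_n(x)}a_k\,d\mu_0\le N\sigma(B_{n-1}(x))\lesssim W_n(x)\mu_0(B_n(x)).
\]
Summing over $k$, we find that the $\mu_0$-average of $W$ over $B_n(x)$ is $\lesssim W_n(x)$. Jensen's inequality for the convex function $w\mapsto w^{1-c}$ gives the lower bound in (\ref{mass}). In particular, $\mu$ has support $X$.

By (\ref{mass}), for $1\le m\le n$,
\[
\frac{\mu(B_m(x))}{\mu(B_n(x))}\approx\left(\frac{W_n(x)}{W_m(x)}\right)^{c-1}Q_{m,n}(x).
\]
If $m<k\le n$, then $a_k(x)\le a_m(x)Q_{m,n}(x)$. So $W_n(x)/W_m(x)\le Q_{m,n}(x)$ for every $x$. At $x=x_{m,n}$ we have $\sigma(\{x\})\gtrsim1$, so $W_n(x)\gtrsim1/\mu_0(B_n(x))$, while $W_m(x)\le1/\mu_0(B_m(x))$. Thus $W_n(x)/W_m(x)\gtrsim Q_{m,n}(x)$ at this point. Together with (\ref{mu0}), this proves
\[
V_\mu(2^{-m},2^{-n})\approx V_X(2^{-m},2^{-n})^c.
\]

In particular, $V_\mu(2^{-k},2^{-k-1})\lesssim1$ for $1\le k\le n$. Hence, if $2^{-m-1}<R\le2^{-m}$ and $2^{-n-1}<r\le2^{-n}$, then $V_\mu(R,r)\approx V_\mu(2^{-m},2^{-n})$. The same is true of $V_X$ because $X$ is doubling. Since $n+1\le L(r)$, the theorem follows.
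\end{proof}

\begin{corollary}\label{spectrum}
Let $X$ be compact and doubling, and let $c\ge1$. There is a single measure $\mu$ on $X$ such that
\[
\dim_A^\theta\mu=c\dim_A^\theta X\ \text{ for all }0<\theta<1,\qquad\dim_{qA}\mu=c\dim_{qA}X,
\]
and $\overline{\dim}_\Phi\mu=c\,\overline{\dim}_\Phi X$ for every dimension function $\Phi$ with
\[
\frac{\Phi(R)|\log R|}{\log|\log R|}\to\infty\quad\text{as }R\to0.
\]
If $\dim_{qA}X>0$, then the quasi-Assouad dimensions of the measures on $X$ are precisely the numbers in $[\dim_{qA}X,\infty]$.
\end{corollary}

\begin{proof}
Take the measure of Theorem \ref{power}. Let $\Phi$ be as stated and $\delta>0$. If $r\le R^{1+\Phi(R)}$, then $L(R)\le C_{\Phi,\delta}R^{-\delta\Phi(R)}\le C_{\Phi,\delta}(R/r)^\delta$. Since $L(r)=L(R)+\log_2(R/r)$, a bound of the same form holds for $L(r)$. So $\dim_\cS\mu=c\dim_\cS X$ for every scale set $\cS$ consisting of such pairs. Positive constant functions $\Phi$ satisfy the hypothesis, and this covers the spectrum and the quasi-Assouad dimension.

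If $\dim_{qA}X>0$, varying $c$ gives every finite value in $[\dim_{qA}X,\infty]$, and Lemma \ref{volume} excludes smaller ones. Since $X$ is then infinite, Theorem \ref{range} with $\Phi=1$ gives the value $\infty$.
\end{proof}

\section{Lower Assouad Spectrum}

The \textbf{lower spectrum} $\dim_L^\theta X$ is the supremum of those $\alpha$ for which there is a constant $b>0$ with $N_r(B(x,R))\ge b(R/r)^\alpha$ for all $x$, all small $R$ and $r=R^{1/\theta}$. The lower spectrum $\dim_L^\theta\mu$ of a measure is defined by using $\mu(B(x,R))/\mu(B(x,r))$ in place of the covering number.

The lower dimension of a compact doubling space can be approximated by measures \cite{BG,KL}, so one might hope for a dual of Corollary \ref{spectrum}. Known formulas for self-affine carpets show that this fails for every $\theta$.

\begin{proposition}
For each $0<\theta<1$ there is a compact set $X\subseteq\mathbb{R}^2$ with $\sup_\mu\dim_L^\theta\mu<\dim_L^\theta X$, where the supremum is over all measures on $X$.
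\end{proposition}

\begin{proof}
We recall why $\dim_L^\theta\mu\le\dim_HX$ (see \cite{FFK,HH}). If $0<\alpha<\dim_L^\theta\mu$, then $\mu(B(x,r))\le r^{(1-\theta)\alpha}\mu(B(x,r^\theta))$ for all $x$ and all small $r$. Iterating gives $\mu(B(x,r))=O(r^\alpha)$ uniformly in $x$, so $\dim_HX\ge\alpha$ by the mass distribution principle.

Fix $\theta<\omega<1$. Let $m$ be large, $n=\lceil m^{1/\omega}\rceil$ and $\omega_m=\log m/\log n$, so that $\omega_m\to\omega$. Let $X$ be the Bedford--McMullen carpet on a grid with $m$ columns and $n$ rows that has $m$ chosen rectangles in one column and one in each of the others. For this carpet, the formulas in \cite[Theorems 3.1 and 3.3]{FY2} give
\[
\dim_HX=\frac{\log(m-1+m^{\omega_m})}{\log m}\le1+\frac{m^{\omega_m-1}}{\log m}
\]
and, once $\omega_m>\theta$,
\[
\dim_L^\theta X=1+\frac{\omega_m-\theta}{1-\theta}\cdot\frac{\log(2-1/m)}{\log m}.
\]
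Since $m^{\omega_m-1}\to0$, we have $\dim_HX<\dim_L^\theta X$ for large $m$.
\end{proof}

\end{document}
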